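\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfn}{{\mathbf n}}
\newcommand{\bfq}{{\mathbf q}}
\newcommand{\bfz}{{\mathbf z}}
\newcommand{\house}[1]{\overline{\vert #1\vert}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[D-finiteness and height]{D-finiteness and Height: an Elementary Proof of the Multivariate P\'olya-Carlson Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
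We give a short proof of a theorem of Bell, Chen, Nguyen, and Zannier: if the coefficients of a D-finite power series in $m$ variables over $\bar{\mathbb Q}$ have sublinear logarithmic height and subexponential common denominators, then the series is rational and its denominator is a product of binomials $1-\zeta x_1^{q_1}\cdots x_m^{q_m}$ with $\zeta$ a root of unity. The proof treats all variables at once. It uses no analytic continuation, no Hankel determinants, and no theorem on torsion points, and it does not assume the univariate case.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of \cite{BCNZ}, a rationality theorem for D-finite power series whose coefficients have small height. Write $\N=\{1,2,\ldots\}$ and $\N_0=\{0,1,2,\ldots\}$, fix $m\in\N$, and put $\bfx=(x_1,\ldots,x_m)$. For $\bfn=(n_1,\ldots,n_m)\in\N_0^m$, set $\bfx^{\bfn}=x_1^{n_1}\cdots x_m^{n_m}$ and $\Vert\bfn\Vert=n_1+\cdots+n_m$. Following Lipshitz \cite{Lip}, we call $F\in\Qbar[[\bfx]]$ \emph{D-finite} if the $\Qbar(\bfx)$-span of $F$ and its partial derivatives of all orders has finite dimension. For $a\in\Qbar$, the absolute logarithmic Weil height of $a$ is written $h(a)$, and $\den(a)$ is the least positive integer whose product with $a$ is an algebraic integer.

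By the theorem of P\'olya and Carlson \cite{Pol,Car}, a univariate series with integer coefficients and radius of convergence $1$ is rational as soon as it continues analytically across some point of the unit circle. In particular, such a series is rational if it is D-finite. Analytic versions in several variables were obtained by Straube \cite{Str}. In another direction, after work of van der Poorten and Shparlinski \cite{vdPS} and of Bell and Chen \cite{BC}, Bell, Nguyen, and Zannier \cite{BNZ1} showed that a multivariate D-finite series is rational if the coefficient of $\bfx^{\bfn}$ has height $o(\log\Vert\bfn\Vert)$. The following result \cite[Theorem~1.1]{BCNZ} joins these two lines of work. It has since been applied to multivariate Mahler functions by Brechler \cite{Bre}.

\begin{theorem}[Bell--Chen--Nguyen--Zannier]\label{thm:main}
Let $F=\sum_{\bfn\in\N_0^m}f(\bfn)\bfx^{\bfn}\in\Qbar[[\bfx]]$ be D-finite, and assume that the quantities
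$$h_N=\max_{\Vert\bfn\Vert\leq N}h(f(\bfn))\quad\text{and}\quad d_N=\lcm\{\den(f(\bfn)):\ \Vert\bfn\Vert\leq N\}$$
satisfy $h_N=o(N)$ and $\log d_N=o(N)$ as $N\to\infty$. Then:
\begin{itemize}
\item[(a)] $F$ is rational;
\item[(b)] each irreducible factor of the denominator of $F$ is a scalar multiple of $1-\zeta\bfx^{\bfq}$ for some root of unity $\zeta$ and some $\bfq\in\N_0^m\setminus\{0\}$.
\end{itemize}
\end{theorem}

The proof in \cite{BCNZ} first settles the case $m=1$ by analytic continuation, P\'olya's inequality for Hankel determinants, and Kronecker's criterion. It then uses Lipshitz's theorem on Hadamard products to obtain polynomial growth, restricts $F$ to lines through torsion points, and bounds the degrees of the resulting rational functions uniformly. Part (b) is deduced from the Manin-Mumford theorem for tori. Yu \cite{Yu} later gave another proof of part (a) for coefficients in $\mathbb Z$, based on analytic continuation in several variables, transfinite diameter, Hankel determinants, and a rationality theorem of Siciak. We know of no other proofs.

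The proof given here needs none of these tools. Let
$$\theta_i=x_i\frac{\partial}{\partial x_i}\quad\text{and}\quad\theta=\theta_1+\cdots+\theta_m,$$
so that $\theta\bfx^{\bfn}=\Vert\bfn\Vert\bfx^{\bfn}$, and let $Q$ be the leading coefficient of a differential equation for $F$ with respect to $\theta$. The product rule shows that, for a suitable constant $L$, the coefficients of $Q^kF$ in degrees between $Lk$ and $L(k+1)$ are exponentially small in $k$. Their denominators are subexponential, so they vanish, and part (a) follows. For part (b), we show that if $B$ is an irreducible factor of the denominator, then the coefficients of the series $\theta_iB/B$ lie in a finite set. This forces $B$ to be a binomial.

The closest precursor of the first argument is \cite[\S3.1]{BNZ1}. There, multiplying once by a leading coefficient gains a factor of order $\Vert\bfn\Vert$, which is enough when the heights are $o(\log\Vert\bfn\Vert)$. Our observation is that this step can be iterated a number of times proportional to $\Vert\bfn\Vert$. Making coefficients small by multiplying by a polynomial is an old idea, usually carried out with Cauchy's formula as in the proof of Szeg\H{o}'s theorem \cite[Chapter~11]{Rem}. The substitution $\bfx\mapsto t\bfx$, under which $\theta$ becomes $t\,d/dt$, is taken from \cite{BCNZ}. In part (b), Lemma~\ref{lem:B} includes a multivariate form of Fatou's lemma \cite{Fat}, and Proposition~\ref{prop:binomial} is a variant of the multivariate Kronecker theorem of Boyd \cite{Boy} and Smyth \cite{Smy}. We prove both directly. For $m=1$, the use of a finite set of coefficients goes back to a well-known proof of Kronecker's theorem; see \cite{Spe}.

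In \S\ref{sec:prelim} we list the textbook facts that we use and prove two easy lemmas. The two parts of Theorem~\ref{thm:main} are then proved in turn in \S\ref{sec:thm}.

\section{Some preliminary results}\label{sec:prelim}

Degree always means total degree. For a power series $G$, we write $[G]_n$ for its homogeneous part of degree $n$ and $\ord G$ for the least $n$ with $[G]_n\neq0$, where $\ord 0=\infty$. The \emph{house} of $a\in\Qbar$ is $\house{a}=\max_\sigma\vert\sigma(a)\vert$, where $\sigma$ runs over the embeddings $\Qbar\to\C$. It is subadditive and submultiplicative. We use the following standard facts.
\begin{itemize}
\item[(i)] A nonzero algebraic integer has house at least $1$. A number field $K$ contains only finitely many algebraic integers with house below a given bound, and $\house{a}\leq\exp([K:\Q]h(a))$ for $a\in K$ \cite[Chapter~1]{BG}.
\item[(ii)] A non-archimedean absolute value on a field $E$ extends to $E(\bfx)$ in such a way that the absolute value of a polynomial is the largest absolute value of its coefficients (Gauss's lemma). It extends further to any algebraic extension of $E(\bfx)$ \cite[Chapters~IV and~XII]{Lan}.
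\item[(iii)] The powers of a proper ideal in a Noetherian domain have zero intersection \cite[Corollary~10.18]{AM}.
\end{itemize}

The first lemma is well known (see \cite{Lip}). It is the only place where D-finiteness enters.

\begin{lemma}\label{lem:ode}
Let $F\in\Qbar[[\bfx]]$ be D-finite.
\begin{itemize}
\item[(a)] There are $r\in\N$ and polynomials $P_0,\ldots,P_r$ in $\bfx$ with algebraic integer coefficients such that $P_r\neq0$ and
\begin{equation}\label{eq:ode}
P_r\theta^rF+\cdots+P_1\theta F+P_0F=0.
\end{equation}
\item[(b)] The coefficients of $F$ lie in a number field.
\end{itemize}
\end{lemma}
\begin{proof}
The series $\theta F,\theta^2F,\ldots$ lie in the $\Qbar(\bfx)$-span of the partial derivatives of $F$, so they are linearly dependent. Clearing denominators gives (a).

Let $e=\min_j\ord P_j$. There is $n_0$ such that $\chi_n:=\sum_jn^j[P_j]_e$ is nonzero for all $n\geq n_0$. Choose a number field $K$ containing the coefficients of the $P_j$ and those of $[F]_n$ for $n<n_0$. The part of degree $n+e$ of \eqref{eq:ode} expresses $\chi_n[F]_n$ as a $K[\bfx]$-linear combination of $[F]_0,\ldots,[F]_{n-1}$. By induction, $[F]_n\in K(\bfx)\cap\Qbar[\bfx]=K[\bfx]$ for all $n$.
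\end{proof}

By Lemma~\ref{lem:ode}(b) and fact (i), a series $F$ as in Theorem~\ref{thm:main} satisfies
\begin{equation}\label{eq:growth}
c_N:=\max_{\Vert\bfn\Vert\leq N}\house{f(\bfn)}\leq e^{o(N)}\quad\text{and}\quad d_N\leq e^{o(N)}.
\end{equation}
Heights will not appear again.

The second lemma is an instance of the familiar principle that consecutive good rational approximations must coincide; compare \cite[\S2.2]{BNZ2}.

\begin{lemma}\label{lem:gaps}
Let $F\in\Qbar[[\bfx]]$, let $Q\in\Qbar[\bfx]$ be nonzero, and let $L,k_0\in\N$ with $L>\deg Q$. Suppose that $[Q^kF]_n=0$ whenever $k\geq k_0$ and $Lk\leq n<L(k+1)$. Then $Q^{k_0}F$ is a polynomial.
\end{lemma}
\begin{proof}
Write $Q^{k_0}F=T+R$, where $T$ is a polynomial of degree less than $Lk_0$ and $\ord R\geq Lk_0$. We claim that $\ord(Q^{k-k_0}R)\geq Lk$ for all $k\geq k_0$. This holds for $k=k_0$; suppose it holds for some $k$. Since $Q^{k-k_0}T$ has degree less than $Lk$, the series $Q^{k-k_0}R$ agrees with $Q^kF$ in all degrees $n\geq Lk$. By hypothesis its order is therefore at least $L(k+1)$, and multiplying by $Q$ gives the claim for $k+1$.

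It follows that $\ord R\geq Lk-(k-k_0)\deg Q$ for all $k\geq k_0$. Hence $R=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:thm}

Part (a) rests on the following estimate.

\begin{lemma}\label{lem:key}
Let $Y$ be a column vector with entries in $\Qbar[[\bfx]]$ such that $Q\,\theta Y=MY$, where $Q\in\Qbar[\bfx]$ is nonzero and $M$ is a square matrix over $\Qbar[\bfx]$. Let $u_k(n)$ be the largest house of a coefficient of a monomial of degree $n$ in an entry of $Q^kY$. Then there is an integer $L>\deg Q$, depending only on $Q$ and $M$, such that
$$u_k(n)\leq 2^{-k}\max_{0\leq j\leq n}u_0(j)\quad\text{for all $k\in\N_0$ and $n\geq Lk$.}$$
\end{lemma}
\begin{proof}
Let $C$ be the sum of the houses of all the coefficients of $\theta Q$ and of the entries of $M$. Choose an integer $L$ larger than $2C$ and larger than the degrees of $Q$ and of the entries of $M$. We use induction on $k$, the case $k=0$ being trivial. For $k\geq1$, the product rule gives
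\begin{equation}\label{eq:product}
\theta(Q^kY)=\bigl(k(\theta Q)I+M\bigr)\,Q^{k-1}Y,
\end{equation}
where $I$ is the identity matrix. Let $n\geq Lk$. Since $\theta$ multiplies the terms of degree $n$ by $n$, comparing these terms in \eqref{eq:product} yields
$$u_k(n)\leq\frac{Ck}{n}\max_{n-L\leq j\leq n}u_{k-1}(j)\leq\frac12\max_{n-L\leq j\leq n}u_{k-1}(j).$$
Every $j$ here is at least $L(k-1)$, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $Q=P_r$ and $Y=(F,\theta F,\ldots,\theta^{r-1}F)^{\mathsf T}$. By \eqref{eq:ode}, we have $Q\,\theta Y=MY$ for a polynomial matrix $M$. Take $L$ as in Lemma~\ref{lem:key}.

Let $k\in\N$, put $N=L(k+1)$, and let $a$ be a coefficient of $[Q^kF]_n$, where $Lk\leq n<N$. As $Q$ has algebraic integer coefficients, $d_Na$ is an algebraic integer. The coefficients of $\theta^jF$ are the numbers $\Vert\bfn\Vert^jf(\bfn)$, so Lemma~\ref{lem:key} and \eqref{eq:growth} give
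\begin{equation}\label{eq:small}
\house{d_Na}\leq 2^{-k}N^rc_Nd_N\leq 2^{-k}e^{o(k)}.
\end{equation}
This bound is less than $1$ for all large $k$, and then every such $a$ is zero by fact (i). By Lemma~\ref{lem:gaps}, $F$ is rational.
\end{proof}

We turn to the denominator of $F$.

\begin{lemma}\label{lem:B}
Let $F$ be as in Theorem~\ref{thm:main} and let $B$ be an irreducible factor of its denominator. Then $B(0)\neq0$. If $B$ is scaled so that $B(0)=1$, then its coefficients are algebraic integers, and every coefficient of the power series $\theta B/B$ has house at most $\deg B$.
\end{lemma}
\begin{proof}
Write $F=A/(BB_1)$ in lowest terms, so that $B\nmid A$. Truncating $F$ in the identity $A=BB_1F$ shows that $A\in(B)+(x_1,\ldots,x_m)^N$ in $\Qbar[\bfx]$ for every $N$. If $B(0)=0$, then $x_1,\ldots,x_m$ generate a proper ideal of the domain $\Qbar[\bfx]/(B)$, and fact (iii) gives $B\mid A$, a contradiction. We may thus assume that $B(0)=1$.

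Let $\delta=\deg B$, let $\Omega$ be an algebraic closure of $\Qbar(\bfx)$, and factor
\begin{equation}\label{eq:factor}
B(t\bfx)=(1-\alpha_1t)\cdots(1-\alpha_\delta t),\qquad \alpha_j\in\Omega\setminus\{0\}.
\end{equation}
The substitution $\bfx\mapsto t\bfx$ is an automorphism of the unique factorization domain $\Qbar[\bfx,t,t^{-1}]$. So $A(t\bfx)$ and $B(t\bfx)$ are coprime in this ring, and hence in its localization $\Qbar(\bfx)[t,t^{-1}]$, which is a principal ideal domain. Thus $A(t\bfx)$ does not vanish at $t=1/\alpha_j$. It follows that for every absolute value $\vert\cdot\vert$ on $\Omega$:
\begin{equation}\label{eq:roots}
\text{if $\vert[F]_n\vert\leq e^{o(n)}$, then $\vert\alpha_j\vert\leq1$ for all $j$.}
\end{equation}
Indeed, if $\vert\alpha_j\vert>1$, then $\sum_n[F]_nt^n$ converges at $t=1/\alpha_j$ in the completion of $\Omega$, and $A(t\bfx)=B(t\bfx)B_1(t\bfx)\sum_n[F]_nt^n$ vanishes there.

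First take any extension to $\Qbar$ of a $p$-adic absolute value of $\Q$, and extend it to $\Omega$ as in fact (ii). Then $\vert[F]_n\vert\leq\vert d_n\vert^{-1}\leq d_n$, so \eqref{eq:roots} applies. By \eqref{eq:factor} and the ultrametric inequality, every homogeneous part of $B$, and hence every coefficient of $B$, has absolute value at most $1$. Since the prime and the extension were arbitrary, these coefficients are algebraic integers.

Next fix an embedding $\sigma:\Qbar\to\C$ and let $\T$ be the unit circle. Almost every $\bfz\in\T^m$ has coordinates that are algebraically independent over $\Q$. For such $\bfz$, extend $\sigma$ to an embedding $\tau:\Omega\to\C$ with $\tau(x_i)=z_i$. Then $\vert\tau([F]_n)\vert\leq(n+1)^mc_n$, so \eqref{eq:roots} gives $\vert\tau(\alpha_j)\vert\leq1$. Logarithmic differentiation of \eqref{eq:factor} with respect to $t$ shows that $[\theta B/B]_0=0$ and
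$$[\theta B/B]_n=-(\alpha_1^n+\cdots+\alpha_\delta^n)\quad\text{for $n\geq1$.}$$
Hence the polynomial $\sigma([\theta B/B]_n)$ has modulus at most $\delta$ almost everywhere on $\T^m$. Its coefficients are its Fourier coefficients on $\T^m$, so they satisfy the same bound.
\end{proof}

It remains to identify the polynomials with these properties.

\begin{proposition}\label{prop:binomial}
Let $B$ be irreducible in $\Qbar[\bfx]$, with algebraic integer coefficients and $B(0)=1$. If the coefficients of $\theta B/B$ have bounded house, then $B=1-\zeta\bfx^{\bfq}$ for a root of unity $\zeta$ and some $\bfq\in\N_0^m\setminus\{0\}$.
\end{proposition}
\begin{proof}
Let $\cO$ be the ring of integers of a number field containing the coefficients of $B$. Fix $i\in\{1,\ldots,m\}$. Since $B$ is a unit of $\cO[[\bfx]]$, the series
$$\frac{\theta B}{B}=\sum_{\bfn\neq0}g(\bfn)\bfx^{\bfn}\quad\text{and}\quad\frac{\theta_iB}{B}=\sum_{\bfn\neq0}g_i(\bfn)\bfx^{\bfn}$$
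have coefficients in $\cO$. They are $\theta\log B$ and $\theta_i\log B$, so
$$g_i(\bfn)=\frac{n_i}{\Vert\bfn\Vert}\,g(\bfn).$$
Thus the $g_i(\bfn)$ also have bounded house, and by fact (i) both $g$ and $g_i$ take finitely many values. Consequently, the ratio $n_i/\Vert\bfn\Vert$ takes only finitely many values $\rho_1,\ldots,\rho_s$ on the set where $g(\bfn)\neq0$.

The derivation $D_\ell=\theta_i-\rho_\ell\theta$ multiplies $\bfx^{\bfn}$ by $n_i-\rho_\ell\Vert\bfn\Vert$. Therefore $D_1\cdots D_s$ annihilates $\theta B/B$. Applying the quotient rule $s$ times, we obtain a polynomial $V$ such that
$$0=D_1\cdots D_s\Bigl(\frac{\theta B}{B}\Bigr)=(-1)^ss!\,\frac{(\theta B)(D_1B)\cdots(D_sB)}{B^{s+1}}+\frac{V}{B^s}.$$
As $B$ is irreducible, it divides one of $\theta B,D_1B,\ldots,D_sB$. That polynomial has degree at most $\deg B$, so it is a scalar multiple of $B$. It has no constant term, so it is zero. Since $\theta B\neq0$, we conclude that $D_\ell B=0$ for some $\ell$. In other words, $n_i/\Vert\bfn\Vert$ has the same value for all nonconstant monomials $\bfx^{\bfn}$ occurring in $B$.

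This holds for each $i$, so the exponents occurring in $B$ are integer multiples of a single primitive vector $\bfq\in\N_0^m\setminus\{0\}$. Hence $B$ is a polynomial in $\bfx^{\bfq}$, and irreducibility over $\Qbar$ gives $B=1-\zeta\bfx^{\bfq}$ with $\zeta\neq0$. Finally, $g(k\bfq)=-\Vert\bfq\Vert\zeta^k$ takes finitely many values for $k\in\N$, so $\zeta$ is a root of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:B}, each irreducible factor of the denominator of $F$ has a scalar multiple to which Proposition~\ref{prop:binomial} applies.
\end{proof}

\begin{remark}
The proof uses only the single equation \eqref{eq:ode}, and part (a) comes with an explicit margin. By \eqref{eq:small}, a solution $F\in\Qbar[[\bfx]]$ of \eqref{eq:ode} is rational as soon as
$$\limsup_{N\to\infty}\,(c_Nd_N)^{1/N}<2^{1/L},$$
where $L$ is read off from the equation as in the proof of Lemma~\ref{lem:key}.
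\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem{BC} J.~P. Bell and S.~Chen, \emph{Power series with coefficients from a finite set}, J. Combin. Theory Ser. A \textbf{151} (2017), 241--253.

\bibitem{BCNZ} J.~P. Bell, S.~Chen, K.~D. Nguyen, and U.~Zannier, \emph{D-finiteness, rationality, and height III: multivariate P\'olya-Carlson dichotomy}, arXiv:2306.02590 (2023).

\bibitem{BNZ1} J.~P. Bell, K.~D. Nguyen, and U.~Zannier, \emph{D-finiteness, rationality, and height}, Trans. Amer. Math. Soc. \textbf{373} (2020), 4889--4906; arXiv:1905.06450.

\bibitem{BNZ2} J.~P. Bell, K.~D. Nguyen, and U.~Zannier, \emph{D-finiteness, rationality, and height II: lower bounds over a set of positive density}, Adv. Math. \textbf{414} (2023); arXiv:2205.02145.

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

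\bibitem{Boy} D.~W. Boyd, \emph{Kronecker's theorem and Lehmer's problem for polynomials in several variables}, J. Number Theory \textbf{13} (1981), 116--121.

\bibitem{Bre} E.~Brechler, \emph{Transcendence of multivariate Mahler functions and algebraic relations between their values}, arXiv:2607.24877 (2026).

\bibitem{Car} F.~Carlson, \emph{\"Uber Potenzreihen mit ganzzahligen Koeffizienten}, Math. Z. \textbf{9} (1921), 1--13.

\bibitem{Fat} P.~Fatou, \emph{S\'eries trigonom\'etriques et s\'eries de Taylor}, Acta Math. \textbf{30} (1906), 335--400.

\bibitem{Lan} S.~Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{Lip} L.~Lipshitz, \emph{D-finite power series}, J. Algebra \textbf{122} (1989), 353--373.

\bibitem{Pol} G.~P\'olya, \emph{\"Uber Potenzreihen mit ganzzahligen Koeffizienten}, Math. Ann. \textbf{77} (1916), 497--513.

\bibitem{vdPS} A.~J. van der Poorten and I.~E. Shparlinski, \emph{On linear recurrence sequences with polynomial coefficients}, Glasgow Math. J. \textbf{38} (1996), 147--155.

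\bibitem{Rem} R.~Remmert, \emph{Classical topics in complex function theory}, Springer, 1998.

\bibitem{Smy} C.~J. Smyth, \emph{A Kronecker-type theorem for complex polynomials in several variables}, Canad. Math. Bull. \textbf{24} (1981), 447--452.

\bibitem{Spe} J.~Spencer, \emph{An elementary proof of Kronecker's theorem}, Fibonacci Quart. \textbf{15} (1977), 9--10.

\bibitem{Str} E.~J. Straube, \emph{Power series with integer coefficients in several variables}, Comment. Math. Helv. \textbf{62} (1987), 602--615.

\bibitem{Yu} T.~Yu, \emph{A multivariate version of Polya-Carlson theorem}, arXiv:2312.00428 (2023).

\end{thebibliography}
\end{document}
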